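\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title{Optimality of Sequential Bayesian Quadrature\\ in Well-Specified and Misspecified Settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper analyzes sequential Bayesian quadrature, which places each new design point where it most reduces the posterior variance of the integral.
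In Sobolev spaces, the best guarantee for this method has been the Monte Carlo rate $n^{-1/2}$, whatever the smoothness.
We show that the method is optimal.
For a Sobolev kernel of any order $r>d/2$ and any doubling measure on a bounded Lipschitz domain or a closed manifold, its error after $n$ steps is within a constant factor of that of the best $n$-point rule for the same measure, uniformly in $n$ and in the noise level.
We also obtain the optimal rate $n^{-r/d}$ for Gaussian mixtures on $\R^d$ and, when $r<d$, for every probability measure on a compact domain.
An example shows that for larger $r$ the optimal rate can fail without an assumption on the measure.
In misspecified settings, a decreasing nugget keeps the weights stable and gives the optimal rate $n^{-s/d}$ for integrands of every unknown smoothness $s<r$.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the choice of design points in numerical integration.
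Let $P$ be a known Borel probability measure on a closed set $\Omega\subset\R^d$.
A quadrature rule with design points $X^n=(X_1,\dots,X_n)\in\Omega^n$ and weights $w\in\R^n$ approximates
\[
Pf:=\int f(x)\,dP(x)\qquad\text{by}\qquad P_nf:=\sum_{i=1}^n w_if(X_i).
\]
When each value of $f$ requires a costly simulation, the Monte Carlo rate $n^{-1/2}$ is too slow.
One then wants a rule that exploits the smoothness of $f$, fits the shape of $P$, and can be extended one point at a time.

\subsection{Sequential Bayesian quadrature}

Bayesian quadrature \cite{Oha91,Bri19} expresses knowledge about $f$ through a kernel $k$ with reproducing kernel Hilbert space (RKHS) $\cH_k$.
Its weights minimize the worst case error, and the minimum
\begin{equation}\label{eq:wce}
e(X^n):=\min_{w\in\R^n}\ \sup_{\|f\|_{\cH_k}\le1}|Pf-P_nf|
\end{equation}
is the posterior standard deviation of $Pf$ under a Gaussian process prior with covariance $k$.
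Minimizing \eqref{eq:wce} over $X^n$ is a non-convex problem in $nd$ variables.
The standard substitute is the greedy choice
\begin{equation}\label{eq:sbq}
X_{n+1}\in\operatorname*{arg\,min}_{x\in\Omega}\ e(X_1,\dots,X_n,x),
\end{equation}
known as {\em sequential Bayesian quadrature} (SBQ) \cite{HusDuv12}.
In approximation theory it is the $f/P$-greedy algorithm applied to the kernel mean of $P$ \cite{Sch14,SanKarHaa22}.

How much is lost by looking only one step ahead?
In a Sobolev space of order $r$ on a cube, the best rules converge at the rate $n^{-r/d}$ \cite{Nov88}.
SBQ converges quickly in experiments \cite{HusDuv12,SanKarHaa22}, but the known bound is $e(X^n)=O(n^{-1/2})$ \cite{WirHaa13,SanKarHaa22,Pro23}.
This is also the bound in the recent survey \cite[Theorem 5.10]{MahKar26}, which regards it as likely to be conservative.
Thus the existing theory does not show that SBQ has a better rate than Monte Carlo integration.

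\subsection{Misspecified settings}

A second question arises when $f$ is rougher than the kernel presumes.
Kanagawa, Sriperumbudur and Fukumizu \cite{KanSriFuk20} showed that a rule with the optimal rate for smoothness $r$ keeps the optimal rate for a lower smoothness $s$, provided that $\sum_i|w_i|$ is bounded or the design points are well separated.
They named sequential designs as a main direction for further work.
For SBQ, neither the optimal rate nor either of these two conditions has been available.

\subsection{Contributions}

Except in Section \ref{sec:other}, we consider the following class of kernels, which contains the Mat\'ern and Wendland kernels \cite[Chapter 10]{Wen05}.

\begin{assumption}\label{as:kernel}
The RKHS $\cH_k$ on $\Omega$ is norm-equivalent to the Sobolev space $H^r(\Omega)$ for a real number $r>d/2$. We write $\nu:=r-d/2$.
\end{assumption}

The main result is expressed through the {\em quantization error} of order $\nu$ \cite{GraLus00},
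\begin{equation}\label{eq:quant}
Q_n:=\inf_{Y\subset\R^d,\ 1\le|Y|\le n}\int\dist(x,Y)^\nu\,dP(x).
\end{equation}
Our results are as follows.
\begin{itemize}
\item Section \ref{sec:doubling} treats doubling measures on domains, manifolds and fractals. Theorem \ref{th:main} shows that
\[
e(X^n)\ \asymp\ \inf_{Y\in\Omega^n}e(Y)\ \asymp\ n^{-1/2}Q_n\qquad(n\ge1).
\]
So for each such measure, the greedy design is as good as the globally optimal design up to a constant factor. In particular $e(X^n)=O(n^{-r/d})$, even if the density is unbounded or does not exist. The theorem also allows noisy evaluations and inexact minimization in \eqref{eq:sbq}.

\item Section \ref{sec:tails} treats densities on $\R^d$. Theorem \ref{th:tails} gives the optimal rate $n^{-r/d}$, with no logarithmic factor, for a class that includes Gaussian mixtures.

\item Section \ref{sec:arbitrary} makes no assumption on $P$. On a compact domain, Theorem \ref{th:arbitrary} gives the rate $n^{-r/d}$ for $r<d$ and $n^{-1}$ for $r>d$. Proposition \ref{pr:counter} exhibits a measure, with $d=1$ and $r=2$, for which SBQ misses the optimal rate by a power of $n$.

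\item Section \ref{sec:mis} treats misspecified settings. Theorem \ref{th:mis} shows that SBQ with a nugget of order $n^{-2\nu/d}$ has $\sum_i|w_i|=O(1)$ and
$|P_nf-Pf|=O(n^{-s/d})$
for all integrands of H\"older smoothness $s\in(0,r)$. The algorithm does not use $s$.

\item Section \ref{sec:other} gives rates faster than $n^{-1/2}$ for tensor product Sobolev kernels and, with a nugget, for Gaussian kernels. These two rates do not match those of the best rules.
\end{itemize}

Section \ref{sec:pre} fixes the notation, and Section \ref{sec:criterion} reduces the analysis of SBQ to one inequality for fixed designs.
Section \ref{sec:discussion} lists open questions.
The geometric lemmas are proved in the appendix.

\paragraph{Related work.}
Fast rates are known for other selection rules.
Kanagawa and Hennig \cite{KanHen19} treat rules driven by the pointwise posterior variance.
Rules that maximize the residual are covered by the theory of the orthogonal greedy and $\beta$-greedy algorithms \cite{WenSanHaa23,LiSie24,Haa26}.
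That theory draws its gain from the smallness of the posterior variance at the selected points.
The criterion \eqref{eq:sbq} divides by this variance, so the gain disappears.
Santin, Karvonen and Haasdonk \cite{SanKarHaa22} ask whether greedy points can improve on quasi-uniform points for singular densities; Corollary \ref{co:rates} and Theorem \ref{th:arbitrary} give the full rate $n^{-r/d}$ for large classes of such densities.
For general one-step uncertainty reduction there are consistency results \cite{BecBacGin19}, and bounds by approximate supermodularity that degenerate as the noise vanishes \cite{ChaRib17}.

Several of our tools come from earlier work.
Lemma \ref{le:step} is the step behind the known $n^{-1/2}$ bound, with the posterior variance retained.
Covering a domain by sets matched to the holes of a design, and placing a bump function in each hole, is the method of Krieg and Sonnleitner \cite{KriSon24}, who characterized the quality of fixed designs for the Lebesgue measure.
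Lemma \ref{le:quant} balances mass against size in the manner of \cite{BirSol67,KesNieZhu23}.
Testing a rule on products of functions that vanish at its points is classical; see \cite{Hin21} for related RKHS arguments.
Regularized weights were used against misspecification in \cite{Bac17,WynBriGir21}.
The new ingredient is a reverse Minkowski inequality for the posterior process, which makes the Monte Carlo bound improve itself as the algorithm runs.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic definitions and notation}

We write $B(x,t)$ for the open Euclidean ball, $S\subset\Omega$ for the support of $P$, and $\D:=\{1,\frac12,\frac14,\dots\}$.
A {\em design} is a finite, possibly empty, tuple of points of $\Omega$.
The letters $c,C$ denote positive constants that may change from line to line and never depend on the design.
The relation $a\asymp b$ means $cb\le a\le Cb$.

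The space $H^r(\R^d)$ has squared norm $\int|\hat f(\xi)|^2(1+\|\xi\|^2)^r\,d\xi$.
For $r>d/2$ its elements are continuous, and $H^r(\Omega)$ is the space of their restrictions with the quotient norm.
For $s>0$, $C^s(\R^d)$ is the H\"older space; for integer $s$ it consists of the functions with bounded continuous derivatives up to order $s$.

\subsection{Bayesian quadrature and its sequential version}

A {\em model} $(k,\lambda)$ consists of a bounded continuous positive definite kernel $k$ and a {\em nugget} $\lambda\ge0$, which is a noise variance or a regularization constant.
Let $m_P:=\int k(\cdot,x)\,dP(x)$.
The worst case error of the rule with design $X$ and weights $w$ is $e_k(X,w):=\|m_P-\sum_iw_ik(\cdot,X_i)\|_{\cH_k}$, and $e_{k+k'}^2=e_k^2+e_{k'}^2$.
The posterior variances of $Pf$ and of $f(x)$ are
\begin{align}
V(X)&:=\min_w\big\{e_k(X,w)^2+\lambda\|w\|^2\big\},\label{eq:V}\\
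\sigma_X(x)^2&:=\min_w\Big\{\Big\|k(\cdot,x)-\sum_iw_ik(\cdot,X_i)\Big\|_{\cH_k}^2+\lambda\|w\|^2\Big\}.\label{eq:sigma}
\end{align}
The Bayesian quadrature weights are a minimizer in \eqref{eq:V}, and $V(X)=e(X)^2$ if $\lambda=0$.
By duality, $\sqrt{V(X)}$ and $\sigma_X(x)$ are the suprema of $Pf$ and of $f(x)$ over all $f$ with
\begin{equation}\label{eq:dual}
\|f\|_X^2:=\|f\|_{\cH_k}^2+\lambda^{-1}\sum_if(X_i)^2\le1.
\end{equation}
For $\lambda=0$ this means that $\|f\|_{\cH_k}\le1$ and $f$ vanishes on $X$.
Adding a point never increases $V$. We put
\[
G(X):=\sup_{x\in\Omega}\big\{V(X)-V(X,x)\big\},\qquad I(X):=\int\sqrt{\sigma_X(x)^2+\lambda}\ dP(x).
\]

\begin{definition}[SBQ sequence]
Let $0<\gamma\le1$. A sequence $X_1,X_2,\ldots\in\Omega$ is an SBQ sequence with parameter $\gamma$ if
\begin{equation}\label{eq:weak}
V(X^{n-1})-V(X^n)\ge\gamma\,G(X^{n-1})\qquad(n\ge1).
\end{equation}
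\end{definition}

The rule \eqref{eq:sbq} is the case $\gamma=1$, $\lambda=0$.
Values $\gamma<1$ cover inexact optimization, as well as steps at which the supremum is not attained.

\section{A criterion for convergence rates}\label{sec:criterion}

We first bound the progress made in one step.

\begin{lemma}\label{le:step}
For every model and every design, $V(X)^2\le G(X)\,I(X)^2$.
\end{lemma}
\begin{proof}
Let $X$ have $n$ points, and let $\mathbf e_i$ be the standard basis of $\R^{n+1}$.
In $\cH_k\times\R^{n+1}$, let $\Pi$ project onto the orthogonal complement of the vectors $(k(\cdot,X_i),\sqrt\lambda\,\mathbf e_i)$, $i\le n$.
Then $V(X)=\|\Pi(m_P,0)\|^2$ and $\sigma_X(x)=\|\Pi(k(\cdot,x),0)\|$.
Let $u\in\cH_k$ be the first component of $\Pi(m_P,0)$, so that $Pu=\langle\Pi(m_P,0),(m_P,0)\rangle=V(X)$.

Adding the point $x$ adds the vector $a=(k(\cdot,x),\sqrt\lambda\,\mathbf e_{n+1})$.
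Since $\|\Pi a\|^2=\sigma_X(x)^2+\lambda$ and $\langle\Pi(m_P,0),\Pi a\rangle=u(x)$, we have
\begin{equation}\label{eq:gain}
u(x)^2=\big(V(X)-V(X,x)\big)\big(\sigma_X(x)^2+\lambda\big).
\end{equation}
Hence $V(X)=Pu\le\sqrt{G(X)}\,I(X)$.
\end{proof}

Bounding $I(X)$ by a constant gives the Monte Carlo rate.
To do better we need $I(X)$ to decrease, although SBQ makes no attempt to reduce it.
Minkowski's inequality gives $\sqrt{V(X)}\le I(X)$, and the next result shows that an inequality in the opposite direction suffices.
For later use, the model may change whenever $n$ doubles.

\begin{proposition}\label{pr:criterion}
Let $A,D\ge1$, and let $(b_m)_{m\ge1}$ be positive and non-increasing with $b_m\le Db_{2m}$.
Consider models indexed by $j\ge0$, with associated quantities $V_j,G_j,I_j$.
Suppose that $V_0(\emptyset)\le Db_1$, and that every design $X$ satisfies $V_{j+1}(X)\le DV_j(X)$ and
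\begin{equation}\label{eq:criterion}
I_j(X)^2\le Am\big(V_j(X)+b_m\big)\qquad(1\le m\le2^j).
\end{equation}
If $X_n$ satisfies \eqref{eq:weak} for model $j$ whenever $2^j\le n<2^{j+1}$, then
\[
V_j(X^n)\le Cb_n\qquad(2^j\le n<2^{j+1}),
\]
where $C$ depends only on $A$, $D$ and $\gamma$.
\end{proposition}
\begin{proof}
If $m\le2^j$ and $V_j(X)\ge b_m$, then Lemma \ref{le:step} and \eqref{eq:criterion} give $G_j(X)\ge V_j(X)/(2Am)$.
A step from such a design multiplies $V_j$ by at most $\exp(-\gamma/(2Am))$.

Fix an integer $j_0\ge0$ with $\exp(-\gamma2^{j_0}/(2A))\le D^{-2}$, and put $W_j:=V_j(X^{2^j-1})$.
For $j\ge j_0$ take $m=2^{j-j_0}$.
Model $j$ is used for $2^j$ steps, after which $V_j$ is at most $\max(b_m,D^{-2}W_j)$.
Thus $W_{j+1}\le\max(Db_m,D^{-1}W_j)$, and the ratios $U_j:=W_j/b_{2^j}$ satisfy
\[
U_{j+1}\le\max(D^{j_0+2},U_j)\qquad(j\ge j_0).
\]
Also $U_0\le D$ and $U_{j+1}\le D^2U_j$ for all $j$.
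Hence $U_j\le D^{2j_0+2}$ for all $j$, and $V_j(X^n)\le W_j\le D^{2j_0+3}b_n$ for $2^j\le n<2^{j+1}$.
\end{proof}

\section{Main results}\label{sec:main}

This section verifies \eqref{eq:criterion} in three situations: for doubling measures, for densities on $\R^d$, and for arbitrary measures.

\subsection{Optimality under a doubling assumption}\label{sec:doubling}

\begin{assumption}\label{as:measure}
The support $S$ has $\diam(S)<1$, and there is a constant $D_P$ such that $P(B(x,2t))\le D_PP(B(x,t))$ for all $x\in S$ and $t>0$.
Moreover, one of the following holds:
\begin{itemize}
\item[(a)] There is $\kappa>0$ such that $\sup_{S\cap B(x,t)}|q|\ge\kappa\sup_{B(x,t)}|q|$ for all $x\in S$, $0<t\le1$ and all polynomials $q$ of degree at most $\lceil\nu\rceil$.
\item[(b)] $\Omega=S$ is a compact smooth submanifold of $\R^d$ of positive dimension, without boundary.
\end{itemize}
\end{assumption}

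The bound on the diameter is a normalization, since Assumption \ref{as:kernel} is preserved by dilations.
Condition (a) holds for the closure of an open set with an interior cone condition, because $S\cap B(x,t)$ then contains a ball of radius $ct$.
It also holds for Ahlfors regular sets of dimension greater than $d-1$ \cite[Chapter II]{JonWal84}.
Thus the assumption covers densities bounded above and below on bounded Lipschitz domains, densities proportional to $\|x-x_0\|^a$ with $a>-d$ on such domains, Beta and Dirichlet distributions, and the uniform distributions on a sphere and on the Sierpi\'nski gasket.

\begin{theorem}\label{th:main}
Let Assumptions \ref{as:kernel} and \ref{as:measure} hold, let $\lambda\ge0$, and let $(X_n)$ be an SBQ sequence with parameter $\gamma$ for the model $(k,\lambda)$.
Then for all $n\ge1$,
\[
c\min\Big\{1,\frac{Q_n^2+\lambda}{n}\Big\}\ \le\ \inf_{Y\in\Omega^n}V(Y)\ \le\ V(X^n)\ \le\ C\min\Big\{1,\frac{Q_n^2+\lambda}{n}\Big\}.
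\]
The constants depend only on $d$, $r$, $\gamma$, $D_P$, the norm-equivalence constants, and $\kappa$ or the manifold.
\end{theorem}

The proof rests on the following reverse Minkowski inequality.
The extra kernel $k'$ is needed only in Section \ref{sec:mis}.

\begin{proposition}\label{pr:reverse}
Let Assumptions \ref{as:kernel} and \ref{as:measure} hold.
Let $\lambda\ge0$, and let $k'$ be a continuous positive definite kernel, possibly zero, with $k'(x,x)\le\lambda$ on $\Omega$.
For the model $(k+k',\lambda)$, every design $X$ and every $m\ge1$,
\begin{equation}\label{eq:reverse}
I(X)\le C\Big(\sqrt{m\,V(X)}+Q_m+\sqrt\lambda\Big),
\end{equation}
where $C$ does not depend on $m$, $\lambda$ or $k'$.
\end{proposition}
\begin{proof}
Let $\delta\in(0,1)$ be the constant of Lemma \ref{le:local}.
For $x\in S$ define the local size of the holes of $X$ by
\begin{equation}\label{eq:rho}
\rho(x):=\max\big\{t\in\D:\ B(y,\delta t)\text{ contains no point of $X$ for some }y\in S\cap B(x,t)\big\},
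\end{equation}
with $\max\emptyset:=0$.
Lemma \ref{le:local} states that $\sigma_X\le C(\rho^\nu+\sqrt\lambda)$ on $S$, so it suffices to bound $\int\rho^\nu dP$.

Let $Y\subset\R^d$ have at most $m$ points, and put $E:=\{x\in S:\rho(x)>\dist(x,Y)\}$.
Clearly
\begin{equation}\label{eq:offE}
\int_{S\setminus E}\rho^\nu\,dP\le\int\dist(x,Y)^\nu\,dP(x).
\end{equation}
Apply the covering Lemma \ref{le:cover} to the balls $B(x,2\rho(x))$, $x\in E$.
It gives disjoint balls $B(x_i,2\rho_i)$, where $x_i\in E$ and $\rho_i:=\rho(x_i)$, such that each $x\in E$ lies in some $B(x_i,4\rho_i)$ with $\rho(x)\le\rho_i$.
Each of the disjoint balls contains a point of $Y$.
Hence there are at most $m$ of them, whatever the size of $X$.

By \eqref{eq:rho} there are points $y_i\in S\cap B(x_i,\rho_i)$ such that $B(y_i,\delta\rho_i)$ contains no point of $X$.
These holes are disjoint, since they lie in the balls $B(x_i,2\rho_i)$.
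Put $a_i:=(\delta\rho_i)^\nu P(B(y_i,\delta\rho_i/2))$.
Lemma \ref{le:bump} gives $\sum_ia_i^2\le Ce(X)^2\le CV(X)$, where $e(X)$ refers to the kernel $k$.
Since $B(x_i,4\rho_i)\subset B(y_i,5\rho_i)$, the doubling property and the Cauchy--Schwarz inequality yield
\[
\int_E\rho^\nu\,dP\le\sum_i\rho_i^\nu P(B(x_i,4\rho_i))\le C\sum_ia_i\le C\sqrt{m\,V(X)}.
\]
Add \eqref{eq:offE} and take the infimum over $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $b_m:=(Q_m^2+\lambda)/m$.
By Lemma \ref{le:quant}, $Q_1\ge c$ and $Q_m\le CQ_{2m}$.
Thus $b_m\le Db_{2m}$ and $V(\emptyset)\le Db_1$, with $D$ independent of $\lambda$.
Squaring \eqref{eq:reverse} with $k'=0$ gives \eqref{eq:criterion}.
Proposition \ref{pr:criterion}, with the same model for all $j$, gives $V(X^n)\le Cb_n$.
Together with $V(X^n)\le V(\emptyset)\le C$, this is the upper bound.

For the lower bound let $Y\in\Omega^n$.
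Lemma \ref{le:quant} gives $V(Y)\ge e(Y)^2\ge cQ_n^2/n$.
If $\lambda>0$, fix a smooth compactly supported $f$ with $|f|\le1$, $f=1$ on $S$ and $\|f\|_{\cH_k}\le C$.
For all weights $w$,
\[
1=Pf\le Ce_k(Y,w)+\sqrt n\,\|w\|\le\big(C^2+n/\lambda\big)^{1/2}\big(e_k(Y,w)^2+\lambda\|w\|^2\big)^{1/2}.
\]
So $V(Y)\ge c\min\{1,\lambda/n\}$ as well, and the two bounds together give the assertion.
\end{proof}

\begin{corollary}\label{co:rates}
In Theorem \ref{th:main} let $\lambda=0$. Then $e(X^n)\le Cn^{-r/d}$.
If $P(B(x,t))\asymp t^\beta$ for $x\in S$ and $0<t\le1$, then $e(X^n)\asymp n^{-1/2-\nu/\beta}$.
\end{corollary}
\begin{proof}
A grid gives $Q_n\le Cn^{-\nu/d}$.
In the second case, $S$ is covered by $n$ balls of radius $Cn^{-1/\beta}$, while any $n$ balls of radius $cn^{-1/\beta}$ have total mass at most $1/2$.
Hence $Q_n\asymp n^{-\nu/\beta}$.
\end{proof}

\begin{remark}
\begin{itemize}
\item The proof uses neither the fill distance nor the separation radius of the SBQ points. In fact \eqref{eq:reverse} holds for all designs, including those whose points nearly coincide.
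\item For $\lambda=0$, the proof shows that $G(X)\ge cV(X)/m$ whenever some design with $m$ points is at least as good as $X$. This is a form of approximate supermodularity that persists in the noiseless case.
\item Hyperparameters may be refitted from the observed values of $f$ each time $n$ doubles. If all fitted kernels satisfy Assumption \ref{as:kernel} with the same $r$ and the same constants, then Proposition \ref{pr:criterion} gives the same upper bound. An example is a Mat\'ern kernel whose amplitude and length scale stay in a compact subset of $(0,\infty)^2$.
\end{itemize}
\end{remark}

\subsection{Convergence rates under an assumption on the tails}\label{sec:tails}

Gaussian measures are neither compactly supported nor doubling.
For a density $p$ on $\R^d$, let $\overline p(x)$ and $\underline p(x)$ be its supremum and infimum over $B(x,6)$.

\begin{theorem}\label{th:tails}
Let Assumption \ref{as:kernel} hold with $\Omega=\R^d$, and let $\lambda=0$.
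Suppose that $P$ has a density $p$ with $\underline p>0$ and
\begin{equation}\label{eq:tails}
\int\big(\overline p(x)^r/\underline p(x)^\nu\big)^{2/(\nu+d)}\,dx<\infty.
\end{equation}
Then every SBQ sequence satisfies $e(X^n)\asymp\inf_{Y\in\Omega^n}e(Y)\asymp n^{-r/d}$.
\end{theorem}
\begin{proof}
Condition (a) holds for $S=\R^d$, so $\sigma_X\le C\rho^\nu$ by Lemma \ref{le:local}.
Apply Lemma \ref{le:cover} to all balls $B(x,2\rho(x))$ with $\rho(x)>0$, and let $B(x_i,2\rho_i)$ be the resulting disjoint balls.
Let $\overline p_i$ and $\underline p_i$ be the supremum and infimum of $p$ on $B(x_i,4\rho_i)$.
As in the proof of Proposition \ref{pr:reverse},
\[
I(X)\le C\sum_i\rho_i^{\nu+d}\,\overline p_i,\qquad\sum_i\rho_i^{2\nu+2d}\,\underline p_i^{\,2}\le CV(X).
\]
Put $h_i:=(\overline p_i^{\,r}/\underline p_i^{\,\nu})^{2/(\nu+d)}$.
The integrand in \eqref{eq:tails} is at least $h_i$ on $B(x_i,2\rho_i)$, so $\sum_i\rho_i^dh_i\le C$.
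With $\theta:=\nu/(2r)$ we have
\[
\rho_i^{\nu+d}\,\overline p_i=\big(\rho_i^{2\nu+2d}\,\underline p_i^{\,2}\big)^\theta\big(\rho_i^dh_i\big)^{1-\theta}.
\]
H\"older's inequality gives $I(X)^2\le CV(X)^{\nu/r}$.
Since $\nu/r=1-d/(2r)$, this is at most $Cm(V(X)+m^{-2r/d})$ for every $m$.
Proposition \ref{pr:criterion} with $b_m=m^{-2r/d}$ gives the upper bound.

For the lower bound, place $2n$ disjoint balls of radius $cn^{-1/d}$ in $B(0,1)$.
Any $n$ points miss at least $n$ of them, and Lemma \ref{le:bump} applies.
\end{proof}

\begin{remark}
\begin{itemize}
\item A finite mixture of non-degenerate Gaussians has $\|\nabla\log p(x)\|\le C(1+\|x\|)$. The integrand in \eqref{eq:tails} is then at most $p(x)^{d/(\nu+d)}\exp(C(1+\|x\|))$, which is integrable.
\item A Student distribution satisfies \eqref{eq:tails} if it has more than $\nu$ degrees of freedom. In neither example does the algorithm need a truncation of the domain.
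\end{itemize}
\end{remark}

\subsection{Convergence rates for arbitrary measures}\label{sec:arbitrary}

For a general measure, the holes of a design may carry no mass.
We therefore replace the bump functions by products of functions that vanish on the design.

\begin{theorem}\label{th:arbitrary}
Let Assumption \ref{as:kernel} hold with $\Omega$ compact, and let $\lambda=0$.
For every probability measure $P$ on $\Omega$, every SBQ sequence satisfies
\[
e(X^n)\le\frac Cn\sum_{i=1}^ni^{-r/d}\ \asymp\
\begin{cases}n^{-r/d},&r<d,\\ n^{-1}\log(n+1),&r=d,\\ n^{-1},&r>d,\end{cases}
\]
where $C$ does not depend on $P$.
\end{theorem}
\begin{proof}
The sequence $b_m:=(m^{-1}\sum_{i\le m}i^{-r/d})^2$ is non-increasing, and $m^{-2r/d}\le b_m\le4b_{2m}$.
It suffices to prove \eqref{eq:criterion}, which is unaffected, up to the value of $A$, by passing to an equivalent norm.
After an affine change of variables, $\Omega\subset(0,1)^d$.
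By a smooth cutoff, $H^r(\Omega)$ is then the restriction of the periodic Sobolev space.
So we may work in the complex Hilbert space $\cH$ with orthonormal basis
\[
\phi_z(x):=\sqrt{\mu_z}\exp(2\pi\mathrm i\,z^Tx),\qquad\mu_z:=(1+\|z\|^2)^{-r},\quad z\in\Z^d.
\]

Fix a design $X$ with Bayesian quadrature weights $w$, and put $\eta:=P-\sum_iw_i\delta_{X_i}$.
In terms of Fourier coefficients, $V(X)=\sum_z\mu_z|\hat\eta(z)|^2$.
Define operators on $\cH$ by $\langle T_Pf,g\rangle=\int f\bar g\,dP$ and $\langle T_\eta f,g\rangle=\int f\bar g\,d\eta$.
Let $\Pi$ project onto the functions that vanish on $X$. Then
\[
T:=\Pi T_P\Pi=\Pi T_\eta\Pi.
\]
If $\omega_1\ge\omega_2\ge\dots\ge0$ are the eigenvalues of $T$, then $I(X)^2\le\int\sigma_X^2\,dP=\tr T=\sum_i\omega_i$.

Let $Z_N$ be $\Z^d$ with $N\ge0$ points of smallest norm removed, and let $E_N$ project onto the closed span of $\{\phi_z:z\in Z_N\}$.
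We have $\ve_N:=\sum_{z\in Z_N}\mu_z\le C(1+N)^{1-2r/d}$.
Since $\min(\mu_z,\mu_{z'})\le4^r\mu_{z-z'}$, the Hilbert--Schmidt norm satisfies
\begin{align}
\|E_NT_\eta E_N\|_{\rm HS}^2&=\sum_{z,z'\in Z_N}\mu_z\mu_{z'}|\hat\eta(z-z')|^2\nonumber\\
&\le4^r\sum_{z,z'\in Z_N}(\mu_z+\mu_{z'})\,\mu_{z-z'}|\hat\eta(z-z')|^2\le C\ve_NV(X).\label{eq:HS}
\end{align}
Also $\tr(E_NT_PE_N)=\ve_N$.
The operator $T$ differs from each of $\Pi E_NT_\eta E_N\Pi$ and $\Pi E_NT_PE_N\Pi$ by an operator of rank at most $2N$.
The Eckart--Young--Mirsky theorem, in the Hilbert--Schmidt norm and in the trace norm, therefore gives
\begin{equation}\label{eq:eigen}
\sum_{i>2N}\omega_i^2\le C\ve_NV(X),\qquad\sum_{i>2N}\omega_i\le\ve_N.
\end{equation}
The first bound with $N=\lfloor i/4\rfloor$ gives $\omega_i\le Ci^{-r/d}\sqrt{V(X)}$.
Use this for $i\le m$, and the second bound with $N=\lfloor m/2\rfloor$ for the remaining terms:
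\[
I(X)^2\le Cm\sqrt{b_mV(X)}+Cm^{1-2r/d}\le Cm\big(V(X)+b_m\big).\qedhere
\]
\end{proof}

We next show that the rate $n^{-r/d}$ does not hold for all measures and all $r$.
Let $d=1$ and $k(x,y)=\Phi(x-y)$, where $\Phi(t)=(1-|t|)_+^3(1+3|t|)$.
This Wendland kernel satisfies Assumption \ref{as:kernel} with $r=2$ \cite[Theorem 10.35]{Wen05}.
Put
\[
\Omega_j:=[2j-\tfrac18,2j+\tfrac18],\qquad\Omega:=\bigcup_{j\ge0}\Omega_j,\qquad P:=\sum_{j\ge0}2^{-j-1}P^{(j)}.
\]
Here $P^{(0)}$ is uniform on $\Omega_0$, and for $j\ge1$, $P^{(j)}$ is uniform on $[2j-t_j,2j+t_j]$ with $t_j:=2^{-3j^2}$.
Call an SBQ sequence {\em centered} if its first point in each $\Omega_j$, $j\ge1$, is the midpoint.

\begin{proposition}\label{pr:counter}
In this setting let $\lambda=0$.
Every SBQ sequence with $\gamma=1$ is centered, and centered sequences exist for every $\gamma<1$.
The best rules satisfy $\inf_{Y\in\Omega^n}e(Y)=O(n^{-2})$, but every centered sequence has
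\[
\limsup_{n\to\infty}n^a\,e(X^n)=\infty\qquad\text{for all }a>15/8.
\]
\end{proposition}
\begin{proof}
The kernel vanishes between different intervals.
So $V=\sum_j4^{-j-1}V^{(j)}$, where $V^{(j)}$ is the variance for $P^{(j)}$ given the points in $\Omega_j$.
The composite midpoint rule for $P^{(j)}$ with $N\ge0$ points has worst case error at most $C(1+N)^{-2}$ in $H^2$, uniformly in $j$.
Giving $\lfloor n2^{-j/4}/7\rfloor$ points to $\Omega_j$ uses at most $n$ points and has error $O(n^{-2})$.

Fix $j\ge1$, translate the midpoint of $\Omega_j$ to $0$, and put $g:=\Phi*P^{(j)}$.
We have $\Phi''(t)=-12(1-|t|)(1-3|t|)<0$ for $|t|\le1/4$.
Thus $g$ is positive, even and strictly concave on $\Omega_j$.
A first point $x\in\Omega_j$ reduces $V^{(j)}$ by $g(x)^2$, which is maximal only at $x=0$.
This proves the first two assertions.

After the midpoint has been chosen, \eqref{eq:gain} holds in $\Omega_j$ with $u=g-g(0)\Phi$ and $\sigma_X(x)^2=1-\Phi(x)^2\ge cx^2$.
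Since $\Phi''$ is Lipschitz and $P^{(j)}$ is symmetric, $|g'-\Phi'|\le Ct_j^2$ and $|1-g(0)|\le Ct_j^2$.
As $u(0)=0$, we get $|u(x)|\le Ct_j^2|x|$.
Hence a second point in $\Omega_j$ reduces $V$ by at most $Ct_j^4$.
Until a second point is chosen, Lemma \ref{le:bump} for the interval $(0,t_j)$ gives $V^{(j)}\ge ct_j^3$.

Now apply Theorem \ref{th:main} and Proposition \ref{pr:reverse} to $P^{(0)}$, for which $Q_n\asymp n^{-3/2}$.
A design with at most $n$ points has $V^{(0)}\ge cn^{-4}$, so the right side of \eqref{eq:reverse} with $m=n$ is at most $C(nV^{(0)})^{1/2}$.
By Lemma \ref{le:step}, some point of $\Omega_0$ reduces $V$ by at least $cn^{-5}$.
Therefore no second point enters $\Omega_j$ during the first $n_j:=\lfloor c't_j^{-4/5}\rfloor$ steps, for a suitable $c'>0$.
For large $j$ this gives $e(X^{n_j})\ge c2^{-j}t_j^{3/2}\ge c2^{-j}n_j^{-15/8}$, and $2^j$ grows more slowly than every power of $n_j$.
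\end{proof}

\begin{remark}
The same argument applies on the compact set $\Omega_0\cup\Omega_1$, with $t_1$ a small multiple of $n^{-5/4}$.
For every $n$ it gives a measure with $e(X^n)\ge cn^{-15/8}$.
So the uniform bound $Cn^{-r/d}$ of Theorem \ref{th:arbitrary} does not extend to $d=1$, $r=2$.
\end{remark}

\section{Sequential Bayesian quadrature in misspecified settings}\label{sec:mis}

By Theorem \ref{th:main}, a nugget of order $n^{-2\nu/d}$ does not affect the rate $n^{-r/d}$.
We show that it is large enough to stabilize the weights.
Put $R_j:=2^{j/d}$ and $\lambda_j:=R_j^{-2\nu}$.
For $2^j\le n<2^{j+1}$, we choose $X_n$ by \eqref{eq:weak} and the weights of $P_n$ by \eqref{eq:V}, both for the model $(k_j,\lambda_j)$.
We take either $k_j=k$ for all $j$, or
\begin{equation}\label{eq:rough}
k_j(x,y):=k(x,y)+\lambda_j\Psi\big(R_j(x-y)\big)
\end{equation}
for all $j$.
Here $\Psi$ is the Mat\'ern function with $\hat\Psi(\xi)\propto(1+\|\xi\|^2)^{-s_0}$ and $\Psi(0)=1$, for any fixed $s_0\in(d/2,r]$.

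\begin{theorem}\label{th:mis}
Let Assumptions \ref{as:kernel} and \ref{as:measure} hold with $\Omega$ compact.
For either choice of $k_j$ and all $n\ge1$, we have $e_k(X^n,w)\le Cn^{-r/d}$, $\sum_{i=1}^n|w_i|\le C$, and
\begin{equation}\label{eq:holder}
|P_nf-Pf|\le C_s\,n^{-s/d}\|f\|_{C^s(\R^d)}\qquad(0<s<r).
\end{equation}
For the choice \eqref{eq:rough} we also have
\begin{equation}\label{eq:sobolev}
|P_nf-Pf|\le C\,n^{-s/d}\|f\|_{H^s(\Omega)}\qquad(s_0\le s\le r).
\end{equation}
\end{theorem}
\begin{proof}
For $m\le2^j$ we have $Q_m^2+\lambda_j\le Cm^{-2\nu/d}$.
So Proposition \ref{pr:reverse}, with $k'=k_j-k$, gives \eqref{eq:criterion} with $b_m=m^{-2r/d}$.
The Fourier transform of $\lambda_j\Psi(R_j\,\cdot)$ is a fixed multiple of
\[
R_j^{-2r}\big(1+\|\xi\|^2/R_j^2\big)^{-s_0}=R_j^{2s_0-2r}\big(R_j^2+\|\xi\|^2\big)^{-s_0}.
\]
This decreases in $j$, and so does $\lambda_j$. Hence $V_{j+1}\le V_j$.
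Proposition \ref{pr:criterion} now yields
\begin{equation}\label{eq:budget}
e_{k_j}(X^n,w)^2+\lambda_j\|w\|^2\le Cn^{-2r/d}.
\end{equation}
This bounds $e_k(X^n,w)$.
Since $\lambda_j\ge n^{1-2r/d}$, it also gives $\|w\|^2\le C/n$, and so $\sum_i|w_i|\le C$.

Let $f\in C^s(\R^d)$ have norm one.
Its Littlewood--Paley decomposition $f=\sum_{l\ge0}g_l$ converges uniformly and satisfies $\|\partial^\alpha g_l\|_\infty\le C_\alpha2^{l(|\alpha|-s)}$.
Let $\chi$ be a smooth compactly supported function equal to one on $\Omega$.
Then $\|\chi g_l\|_{H^t}\le C2^{l(t-s)}$ for integers $t\ge0$, and for $t=r$ by H\"older's inequality on the Fourier side.
The two bounds just proved give
\[
|P_nf-Pf|\le C\sum_{l\ge0}\min\big\{2^{-ls},\ 2^{l(r-s)}n^{-r/d}\big\}\le C_s\,n^{-s/d}.
\]

For \eqref{eq:sobolev}, put $\eta:=P-\sum_iw_i\delta_{X_i}$ and $R:=R_j\asymp n^{1/d}$.
By Assumption \ref{as:kernel} and \eqref{eq:budget},
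\[
\int|\hat\eta(\xi)|^2F(\xi)\,d\xi\le CR^{-2r},\qquad F(\xi):=(1+\|\xi\|^2)^{-r}+R^{-2r}\big(1+\|\xi\|^2/R^2\big)^{-s_0}.
\]
For $s_0\le s\le r$ we have $(1+\|\xi\|^2)^{-s}\le CR^{2(r-s)}F(\xi)$.
This follows from the first term of $F$ if $\|\xi\|\le R$, and from the second otherwise.
Hence $\int|\hat\eta(\xi)|^2(1+\|\xi\|^2)^{-s}d\xi\le CR^{-2s}$, which is \eqref{eq:sobolev}.
\end{proof}

\begin{remark}
\begin{itemize}
\item If $P$ has a density bounded below on some ball, no deterministic rule improves on the rate $n^{-s/d}$ in either class \cite{Nov88}. A single nested sequence of rules is thus optimal for all these orders at once.
\item The passage from bounded weights to \eqref{eq:holder} follows the idea of \cite[Section 4.1]{KanSriFuk20}. What is new is that a sequential variance-minimizing rule meets its hypotheses.
\end{itemize}
\end{remark}

\section{Other RKHSs}\label{sec:other}

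The proof of Theorem \ref{th:arbitrary} uses products of functions and no local geometry.
It therefore carries over, with weaker conclusions, to two other common families of kernels.

\begin{theorem}\label{th:other}
Let $\Omega$ be compact, let $P$ be any probability measure on $\Omega$, and let $\ve>0$.
\begin{itemize}
\item[(i)] Let $\cH_k$ be norm-equivalent to the restriction to $\Omega$ of the $d$-fold tensor power of $H^r(\R)$, where $r>1/2$, and let $\lambda=0$. Then every SBQ sequence has $e(X^n)=O(n^{-1+1/(4r)+\ve})$.
\item[(ii)] Let $k$ be a Gaussian kernel and $a\ge1$. After $n$ steps of SBQ with a nugget $\lambda\in[n^{-a},n^{-1}]$, we have $\sqrt{V(X^n)}\le Cn^{-1+\ve}$, where $C$ does not depend on $n$ or $\lambda$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Follow the proof of Theorem \ref{th:arbitrary} with $\mu_z=\prod_i(1+z_i^2)^{-r}$, now removing the $N$ largest $\mu_z$ to define $Z_N$.
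The convolution bound $\mu*\mu\le C\mu$ holds for $d=1$ by the inequality used in \eqref{eq:HS}, and hence for all $d$ by taking products.
It gives $\sum_i\omega_i^2\le\|T_\eta\|_{\rm HS}^2\le CV(X)$.
For $1/2<r'<r$ we have $\sum_z\mu_z^{1/(2r')}<\infty$, so $\ve_N\le C(1+N)^{1-2r'}$.
The second bound in \eqref{eq:eigen} then gives $I(X)^2\le C(\sqrt{MV(X)}+M^{1-2r'})$ for every integer $M\ge1$.
Take $M=\lceil m^{1/(2r')}\rceil$ and use $\sqrt{MV}\le mV+M/m$.
This gives \eqref{eq:criterion} with $b_m=m^{-2+1/(2r')}$, and we choose $r'$ close to $r$.

(ii) After a change of variables, $k(x,y)=\exp(-\|x-y\|^2/2)$.
The functions $\phi_\alpha(x)=x^\alpha\exp(-\|x\|^2/2)/\sqrt{\alpha!}$ form an orthonormal basis of its RKHS on $\R^d$ \cite{SteHusSco06}.
Let $X$ have at most $n$ points, and let $\|f\|_X\le1$ as in \eqref{eq:dual}.
Then $f(x)=F(x)\exp(-\|x\|^2/2)$, where $F$ is entire and $|F(z)|\le\exp(\|z\|^2/2)$ on $\mathbb C^d$.
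The function $F(z)^2\exp(-z^Tz/2)$ is thus bounded by $\exp(3\|z\|^2/2)$.
Cauchy's estimate on the polydisc with radii $\sqrt{\alpha_i/3}$ shows that
\[
f^2=\sum_\alpha c_\alpha\phi_\alpha\quad\text{pointwise},\qquad|c_\alpha|\le3^{|\alpha|}.
\]
Put $M:=\lceil(\ve/3)\log n\rceil$.
The part of this series with $|\alpha|\le M$ has RKHS norm at most $Cn^{2\ve/3}$.
On $\Omega$, the sum $\sum_{|\alpha|>M}3^{|\alpha|}|\phi_\alpha|$ decays faster than every power of $n$.

Let $w$ be the weights in \eqref{eq:V} and $\eta:=P-\sum_iw_i\delta_{X_i}$.
Since $\lambda\|w\|^2\le V(X)\le1$, the total variation of $\eta$ is at most $2n^{(a+1)/2}$, and $\sum_i|w_i|f(X_i)^2\le\sqrt{\lambda V(X)}$.
Therefore
\[
P(f^2)=\int f^2\,d\eta+\sum_iw_if(X_i)^2\le Cn^{2\ve/3}\sqrt{V(X)}+Cn^{-1}.
\]
Choose a $\|\cdot\|_X$-orthonormal basis of the closed span of $\{\phi_\alpha:|\alpha|>M\}$, and complete it by at most $(M+1)^d$ further functions.
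The squares of all these functions sum to $\sigma_X^2$.
As $\|\cdot\|_X\ge\|\cdot\|_{\cH_k}$, the first group contributes at most $\sum_{|\alpha|>M}\phi_\alpha^2$.
Hence $I(X)^2\le\lambda+\int\sigma_X^2dP\le Cn^\ve(\sqrt{V(X)}+n^{-1})$.
While $V\ge n^{-2}$, Lemma \ref{le:step} gives $G\ge cn^{-\ve}V^{3/2}$, so each step increases $V^{-1/2}$ by at least $cn^{-\ve}$.
Summing over $n$ steps proves the assertion.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that, for Sobolev kernels and doubling measures, looking one step ahead costs only a constant factor.
The reason is that a design cannot determine the integral well without also determining the integrand well on average.
The same principle gives optimal rates for Gaussian measures and, with a nugget, under misspecified smoothness.
Several questions remain open.

\paragraph{Smoother kernels.}
The rates in Theorem \ref{th:other} improve on Monte Carlo integration, but fall short of the optimal rates for those spaces.
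We do not know whether SBQ converges faster than every power of $n$ for Gaussian kernels when $d\ge2$.

\paragraph{Weights without a nugget.}
Theorem \ref{th:mis} uses the nugget to control the weights.
Our arguments do not decide whether SBQ with $\lambda=0$ is robust to misspecification.

\paragraph{Irregular measures and high dimensions.}
For $r>d$, the worst case rate over all measures is unknown; for $d=1$ and $r=2$ its exponent lies between $1$ and $15/8$.
We have also not tracked how the constants depend on $d$.

\appendix

\section{Geometric estimates}

\subsection{Covering and bump functions}

\begin{lemma}\label{le:cover}
Let $E\subset\R^d$, and let $t(x)$, $x\in E$, be integer powers of $2$ that are bounded above.
There are at most countably many $x_i\in E$ such that the balls $B(x_i,t(x_i))$ are disjoint, and each $x\in E$ lies in some $B(x_i,2t(x_i))$ with $t(x)\le t(x_i)$.
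\end{lemma}
\begin{proof}
This is Vitali's construction.
Go through the radii in decreasing order, and for each radius select a maximal family of balls that are disjoint from each other and from those already selected.
Every ball $B(x,t(x))$ then meets a selected ball of at least the same radius.
\end{proof}

\begin{lemma}\label{le:bump}
Let Assumption \ref{as:kernel} hold, and let $P$ be any probability measure on $\Omega$.
If the balls $B(y_i,t_i)$, $t_i\le1$, are disjoint and contain no point of $X$, then
\[
\Sigma:=\sum_it_i^{2\nu}P(B(y_i,t_i/2))^2\le Ce(X)^2.
\]
\end{lemma}
\begin{proof}
We may assume that the family is finite.
Fix a smooth $\phi\ge0$, supported in $B(0,1)$ and equal to one on $B(0,1/2)$.
Put $f:=\sum_ic_i\phi((\cdot-y_i)/t_i)$ with $c_i:=t_i^{2\nu}P(B(y_i,t_i/2))$.
Then $f$ vanishes on $X$ and $Pf\ge\Sigma$.

Fix an integer $M>r$, and let $A_l:=\{\xi:2^l\le1+\|\xi\|<2^{l+1}\}$ for $l\ge0$.
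Estimate the sum of the terms of $f$ with $t_i\le2^{-l}$ in $L_2$, and the sum of the others in $H^M$.
Since the supports are disjoint,
\[
\int_{A_l}|\hat f|^2\le C\sum_ic_i^2\,t_i^d\min\{1,(2^lt_i)^{-2M}\}.
\]
Multiplying by $2^{2lr}$ and summing over $l$ gives $\|f\|_{H^r}^2\le C\sum_ic_i^2t_i^{d-2r}=C\Sigma$.
By \eqref{eq:dual}, $\Sigma\le Pf\le Ce(X)\sqrt\Sigma$.
\end{proof}

\subsection{A local bound on the posterior variance}

The next proof is a local form of the norming set argument in \cite[Chapter 3]{Wen05}.

\begin{lemma}\label{le:local}
Let Assumption \ref{as:kernel} hold, and let $S$ satisfy condition (a) or (b) of Assumption \ref{as:measure}; in case (a), $S$ may be unbounded.
There are constants $\delta\in(0,1)$ and $C$ with the following property.
For every model $(k+k',\lambda)$ as in Proposition \ref{pr:reverse} and every design $X$, the function $\rho$ in \eqref{eq:rho} satisfies
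\[
\sigma_X(x)\le C\big(\rho(x)^\nu+\sqrt\lambda\big)\qquad(x\in S).
\]
\end{lemma}
\begin{proof}
If $\rho(x)=1$, take $w=0$ in \eqref{eq:sigma}.
Otherwise let $t\in\D$ with $t>\rho(x)$, so that every point of $S\cap B(x,t)$ is within distance $\delta t$ of $X$.
We shall find weights $w$ with
\begin{equation}\label{eq:repro}
\sum_i|w_i|\le C,\qquad\Big|f(x)-\sum_iw_if(X_i)\Big|\le Ct^\nu\|f\|_{H^r(\R^d)}\quad\text{for all }f\in H^r(\R^d).
\end{equation}
With these weights in \eqref{eq:sigma}, the kernel $k$ contributes at most $Ct^{2\nu}$, and $k'$ and the nugget contribute at most $C\lambda$.
Taking $t=2\rho(x)$, or letting $t\to0$ if $\rho(x)=0$, then proves the lemma.

Let $\ell:=\lceil\nu\rceil$ and $\|f\|_{H^r(\R^d)}\le1$.
Write $f=f_1+f_2$, where $\hat f_1$ is the restriction of $\hat f$ to $\|\xi\|\le1/t$.
Since $\ell+1>\nu>0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:split}
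\|f_2\|_\infty\le Ct^\nu,\qquad\|\partial^\alpha f_1\|_\infty\le Ct^{\nu-\ell-1}\quad(|\alpha|\le\ell+1).
\end{equation}
By Taylor's theorem for $f_1$, the function $f$ is within $Ct^\nu$ of a polynomial of degree at most $\ell$ on $B(x,2t)$.

In case (a), let $q$ have degree at most $\ell$ and $\sup_{B(x,t)}|q|=1$.
By scaling, $\|\nabla q\|\le C_0/t$ on $B(x,2t)$, where $C_0\ge1$ depends only on $d$ and $\ell$.
There is $y\in S\cap B(x,t)$ with $|q(y)|\ge\kappa/2$.
If $\delta\le\kappa/(4C_0)$, then some $X_i\in B(x,2t)$ has $|q(X_i)|\ge\kappa/4$.
Thus $|q(x)|\le(4/\kappa)\max_{X_i\in B(x,2t)}|q(X_i)|$ for all $q$ of degree at most $\ell$.
By the Hahn--Banach theorem, there are weights supported on these points with $\sum_i|w_i|\le4/\kappa$ and $q(x)=\sum_iw_iq(X_i)$ for all such $q$.
They satisfy \eqref{eq:repro}.

In case (b), let $\beta$ be the dimension of $S$, and write $S$ near $x$ as a graph over its tangent space.
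By compactness there is $t_0\in(0,1]$, independent of $x$, and a map $\psi$ from $B(0,2t_0)\subset\R^\beta$ into $S$ with these properties: $\psi(0)=x$; its image contains $S\cap B(x,2t_0)$; its derivatives up to order $\ell+1$ are bounded independently of $x$; and $\|z-z'\|\le\|\psi(z)-\psi(z')\|\le2\|z-z'\|$.
If $t>t_0$, take $w=0$.
If $t\le t_0$, every point of $B(0,t/2)\subset\R^\beta$ is within $\delta t$ of the preimage of a design point.
By the chain rule, \eqref{eq:split} holds for $f_1\circ\psi$ and $f_2\circ\psi$.
The argument of case (a) in $\R^\beta$, with $(t/2,2\delta,1)$ in place of $(t,\delta,\kappa)$, gives \eqref{eq:repro}.
\end{proof}

\subsection{The quantization error of a doubling measure}

\begin{lemma}\label{le:quant}
Under Assumptions \ref{as:kernel} and \ref{as:measure}, we have $Q_1\ge c$, $Q_m\le CQ_{2m}$, and $e(Y)^2\ge cQ_m^2/m$ for every design $Y$ with at most $m$ points.
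\end{lemma}
\begin{proof}
Put $a(x,t):=t^\nu P(B(x,t))$.
Let $\tau_m$ be the supremum of $\min_ia(x_i,t_i)$ over all families of $m$ disjoint balls $B(x_i,t_i)$ with $x_i\in S$ and $t_i\le1$.
Then $\tau_m$ is non-increasing, $\tau_1=1$ and $\tau_m\le1/m$.

For $x\in S$ and $t\le1$ there is $y\in S$ with $ct\le\|y-x\|<t/2$.
In case (a) this follows from the condition on $B(x,t/2)$ with $q(y)=y_1-x_1$, and in case (b) from the map $\psi$ above.
So $B(x,t)$ contains two disjoint balls of radius $ct/2$ centered in $S$.
By doubling,
\begin{equation}\label{eq:tau}
\tau_{2m}\ge c\,\tau_m.
\end{equation}

Take $2m$ disjoint balls with $a(x_i,t_i)\ge\tau_{2m}/2$.
A set $Y$ of at most $m$ points misses at least $m$ of them, and for these $\dist(\cdot,Y)\ge t_i/2$ on $B(x_i,t_i/2)$.
Doubling, Lemma \ref{le:bump} and \eqref{eq:tau} give
\begin{equation}\label{eq:lower}
Q_m\ge cm\tau_m,\qquad e(Y)^2\ge cm\tau_m^2.
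\end{equation}

Conversely, we claim that $Q_m\le Cm\tau_m$.
This is clear for $m=1$.
For $m\ge2$ we have $0<\tau_m<1=a(x,1)$, so each $x\in S$ has a smallest $t(x)\in\D$ with $a(x,t(x))>\tau_m$.
Apply Lemma \ref{le:cover}, and write $t_i:=t(x_i)$.
By the definition of $\tau_m$, fewer than $m$ balls are selected.
Taking their centers as $Y$ in \eqref{eq:quant}, and using doubling and the minimality of $t_i$, we obtain
\[
Q_m\le\sum_ia(x_i,2t_i)\le C\sum_ia(x_i,t_i/2)\le Cm\tau_m.
\]
Thus $Q_m\asymp m\tau_m$, and the assertions follow from \eqref{eq:tau} and \eqref{eq:lower}.
\end{proof}

\end{document}
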